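\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HVir}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Uh}{\widehat U}
\newcommand{\Lt}{\widetilde L}
\newcommand{\At}{\widetilde A}
\newcommand{\uu}{\mathsf u}
\newcommand{\T}{\mathsf T}
\newcommand{\HH}{\mathsf H}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Singular vectors in arbitrary modules]{Singular vectors in arbitrary modules for the twisted Heisenberg--Virasoro algebra at level zero and the $W(2,2)$-algebra}
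\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{twisted Heisenberg--Virasoro algebra, $W(2,2)$-algebra, free fields, singular vectors, category $\mathcal O$, fusion rules}
\subjclass[2020]{Primary 17B68, Secondary 17B69, 17B10}

\begin{abstract}
We determine the singular vectors in arbitrary modules for the twisted Heisenberg--Virasoro algebra $\HVir$ at level zero and for the $W(2,2)$-algebra. Every block of category $\mathcal O$, logarithmic modules included, is obtained by tensoring one Fock space with modules for a Lie algebra of dimension at most six. In the integral case this is the oscillator algebra for $\HVir$ and the Takiff algebra of $\mathfrak{sl}_2$ for $W(2,2)$. The construction is an equivalence of categories which identifies the singular vectors on both sides. We also compute the fusion rules for all irreducible highest weight $\HVir$-modules, and we give a closed formula for all subsingular vectors in Verma modules for $W(2,2)$.
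\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with singular vectors for the twisted Heisenberg--Virasoro algebra $\HVir$ at level zero and for the $W(2,2)$-algebra. They have been studied in Verma modules, Fock modules and some logarithmic modules, one family at a time. We shall treat all modules at once, by separating the free fields from a finite-dimensional remainder.

Both algebras contain the Virasoro algebra
$$[L(n),L(m)]=(n-m)L(n+m)+\delta_{n,-m}\tfrac{n^3-n}{12}c_L.$$
The remaining generators, $I(n)$ for $\HVir$ and $W(n)$ for $W(2,2)$, commute among themselves and satisfy
\begin{align*}
[L(n),I(m)]&=-mI(n+m)-\delta_{n,-m}(n^2+n)c_{L,I},\\
[L(n),W(m)]&=(n-m)W(n+m)+\delta_{n,-m}\tfrac{n^3-n}{12}c_W.
\end{align*}
Here the central elements have been replaced by scalars. As in \cite{B, AR1}, we always assume that $c_{L,I}\ne0$ and $c_W\neq0$. A vector is \emph{singular} if it is killed by all modes with $n>0$.

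For $h,p\in\C$, let $V^{\HVir}[h,p]$ and $V^W[h,p]$ be the Verma modules whose highest weight vector $v$ satisfies $L(0)v=hv$ and
$$I(0)v=(1-p)c_{L,I}\,v,\qquad\text{respectively}\qquad W(0)v=\tfrac{1-p^2}{24}c_W\,v.$$
Their irreducible quotients are $L^{\HVir}[h,p]$ and $L^W[h,p]$. Put $J(n)=-I(n)/c_{L,I}$ and $\kappa=(c_L-2)/24$, and define Schur polynomials by
$$\exp\Big(\pm\sum_{n\ge1}J(-n)\frac{z^n}{n}\Big)=\sum_{k\ge0}S_k(\pm J)z^k.$$

\begin{theorem}[\cite{B, AR1, AR3}]\label{known}
The module $V^{\HVir}[h,p]$ is reducible if and only if $p\in\Z\setminus\{0\}$. Its maximal submodule is then a Verma module, generated by $S_{-p}(J)v$ if $p<0$, and by
\begin{equation}\label{Lambda}
\Lambda=\sum_{n=0}^{p}S_{p-n}(-J)\big(L(-n)-\kappa(n-1)J(-n)\big)v\qquad\text{if }p>0.
\end{equation}
\end{theorem}

The structure of the module is due to Billig. The formula for $p<0$ is the main theorem of Adamovi\'c and Radobolja in \cite{AR1}, where $p$ has the opposite sign. They found the formula for $p>0$ in \cite{AR3}; we have moved the Virasoro modes in it to the right.

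To state our result, let $\g$ be either algebra, fix $p\in\C$, and put
$$A(n)=J(n)-(p-1)\delta_{n,0},\qquad\text{respectively}\qquad A(n)=\tfrac{6}{c_W}W(n)-\tfrac{1-p^2}{4}\delta_{n,0}.$$
Then $[L(-n),A(m)]=b_n\delta_{n,m}+B_{nm}$, where
\begin{align*}
b_n&=n(n-p),& B_{nm}&=-mA(m-n)&&\text{for }\HVir,\\
b_n&=\tfrac12n(p^2-n^2),& B_{nm}&=-(n+m)A(m-n)&&\text{for }W(2,2).
\end{align*}
Set $Z=\{n\in\Z: b_n=0\}$ and $G=\Z\setminus Z$. Let $\s$ be the Lie algebra with basis $l(-n),a(n)$, $n\in Z$, whose brackets are those of the elements $L(-n),A(n)$ with the central terms omitted. If $p\notin\Z\setminus\{0\}$, then $Z=\{0\}$ and $\s$ is abelian. Otherwise there are two cases:
\begin{itemize}
\item for $\HVir$, $Z=\{0,p\}$ and $\s$ is the four-dimensional oscillator algebra;
\item for $W(2,2)$, $Z=\{0,\pm p\}$ and $\s$ is the Takiff algebra $\mathfrak{sl}_2\otimes\C[t]/(t^2)$.
\end{itemize}
Let $\mathfrak h$ be the Heisenberg algebra with generators $l(-n),a(n)$, $n\in G$, and non-zero brackets $[l(-n),a(n)]=b_n$. Its Fock module $\mathcal F$ is the polynomial algebra in its negative modes.

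Each mode with index $n$ is given \emph{weight} $-n$. Let $\mathcal C(\g)$ be the category of $\g$-modules on which $A(0)$ is locally nilpotent and in which each vector is killed by all elements of $U(\g)$ of sufficiently negative weight. It depends on $p$. Define $\mathcal C(\s)$ in the same way. Every module in category $\mathcal O$, even with non-semisimple $L(0)$, $I(0)$ or $W(0)$, is a direct sum of objects of the categories $\mathcal C(\g)$. Moreover, in any module, a singular vector killed by a power of $A(0)$ generates an object of $\mathcal C(\g)$.

\begin{theorem}\label{main}
For every $p\in\C$, each $M\in\mathcal C(\g)$ has a natural subspace $\Omega(M)$, carrying an action of $\s$, with the following properties.
\begin{enumerate}
\item $M\cong\mathcal F\otimes\Omega(M)$, and $\Omega:\mathcal C(\g)\to\mathcal C(\s)$ is an equivalence of categories.
\item The singular vectors of $M$ are exactly the singular vectors of the $\s$-module $\Omega(M)$.
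\item $\Omega$ sends the Verma module of weight $h$ to the Verma module for $\s$ on whose generator $l(0)=h-h_0$ and $a(0)=0$. Here $h_0$ is a constant, and $h_0=0$ for $\HVir$.
\end{enumerate}
\end{theorem}

For $\HVir$ and $p\in\Z\setminus\{0\}$, the singular vectors of any module thus form the kernel of a single operator, which we write down in Section~\ref{sec-H}. The vectors of Theorem~\ref{known} come from the $\s$-module $\C[x]$, and each integral block of the ordinary category $\mathcal O$ becomes a category of graded $\C[x,y]$-modules. In Section~\ref{sec-fusion} we also determine the fusion rules for all irreducible highest weight $\HVir$-modules. In \cite{AR1} they were computed when the two modules being fused have $p\in\Z\setminus\{0\}$.

For $W(2,2)$, the highest weight vectors in Verma modules were constructed in \cite{R, AR1, JLPZ}. There are also subsingular vectors. Radobolja \cite{R} conjectured when they occur, and Jiang, Liu, Pei and Zhao \cite{JLPZ} proved their existence by a recursive procedure; see also \cite{AR2}. The recent paper \cite{APRY} still lists their exact form as unknown. We show that they are powers of one operator.

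Let $p\in\Z_{>0}$ and $h_{p,r}=(1-p^2)\frac{c_L-26}{24}+1-\frac{(r+1)p}{2}$. Define polynomials in the modes $A(-j)=6W(-j)/c_W$, $j\geq1$, by $\psi_0=1$, $\psi_p=0$ and
$$\psi_k=\sum_{\substack{0=k_0<k_1<\dots<k_s=k\\ k_i\neq p}}\ \prod_{i=1}^s\frac{A(k_{i-1}-k_i)}{k_i(p-k_i)}\qquad(k\neq0,p).$$
Put $\uu=\sum_{j=1}^pA(-j)\psi_{p-j}$, $\ \xi_m=\sum_{i+j=m+p}\psi_i\psi_j$, and
$$\T=\sum_{n=1}^p\Big(L(-n)-\frac{c_L-26}{c_W}W(-n)\Big)\xi_{-n}+\xi_0\big(L(0)-h_{p,1}\big)+\sum_{n\ge1}\xi_nL(n).$$

\begin{theorem}\label{subsing}
The vector $\uu v\in V^W[h,p]$ is singular. The quotient $\overline V$ of $V^W[h,p]$ by the submodule generated by $\uu v$ is reducible if and only if $h=h_{p,r}$ for some $r\in\Z_{>0}$. In that case
$$\T^{\,r}v$$
is, up to a scalar, the only singular vector of positive level in $\overline V$. The constant in Theorem~\ref{main}(3) is $h_0=h_{p,1}$.
\end{theorem}

We prove Theorem~\ref{main} by showing that $\g$ and $\mathfrak h\oplus\s$ have isomorphic completed enveloping algebras. The models for this are Weinstein's splitting theorem \cite{We} and Losev's decomposition theorem for finite $W$-algebras \cite{Lo}. For Takiff algebras of reductive Lie algebras, a comparable reduction of category $\mathcal O$ was obtained by parabolic induction in \cite{C, CT}. That method does not apply here, since the modes indexed by $Z$ are in general not the Levi factor of a parabolic subalgebra. Our equivalences are equivalences of abelian categories; we make no claim about tensor structures.

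\section{A completion of the enveloping algebra}\label{sec-completion}

In this section we introduce the infinite sums which will be used later. Put $\g'=\mathfrak h\oplus\s$. It is spanned by $1$ and the elements $l(n),a(n)$, $n\in\Z$. Everything said about $\g$ applies equally to $\g'$, with $l,a$ in place of $L,A$.

Let $U$ be the enveloping algebra of $\g$ with the central elements specialized. A \emph{monomial} is an element of the PBW basis in which the $A(n)$ with $n<0$ come first, then the $L(n)$ in non-decreasing order of $n$, and then the $A(n)$ with $n\geq0$. Its \emph{order} is the number of factors $L$, and its \emph{depth} is the number of factors $A$.

Let $\Uh^k_d$ be the space of all formal linear combinations of monomials of weight $d$ and order at most $k$. Put $\Uh^k=\bigoplus_d\Uh^k_d$ and $\Uh=\bigcup_k\Uh^k$. A sequence in $\Uh^k_d$ \emph{converges} if the coefficient of each monomial is eventually constant. The \emph{symbol} of $u\in\Uh^k$ is its part of order $k$, regarded as a series in commuting variables. We write $\m^j$ for the set of elements of $\Uh^0$ all of whose monomials have depth at least $j$, and $\m=\m^1$.

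Let $\mathcal R(\g)\supset\mathcal C(\g)$ be the category of restricted $\g$-modules on which every $A(n)$, $n\ge0$, is locally nilpotent. (Restricted means that each vector is killed by $L(n)$ and $A(n)$ for $n\gg0$.)

\begin{lemma}\label{complete}
\begin{enumerate}
\item Let $v\in M\in\mathcal R(\g)$ and fix $k$. For each $d$, only finitely many monomials in $\Uh^k_d$ fail to kill $v$, and for $d\ll0$ none do. Thus $\Uh$ acts on $M$.
\item These actions are jointly faithful. A sequence $u_j\in\Uh^k_d$ converges if and only if $u_jv$ is eventually constant for all $v\in M\in\mathcal R(\g)$.
\item $\Uh$ is an algebra under composition. We have $\Uh^k\Uh^{k'}\subset\Uh^{k+k'}$ and $[\Uh^k,\Uh^{k'}]\subset\Uh^{k+k'-1}$. Symbols multiply, and multiplication commutes with limits.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only finitely many monomials in the $A(n)$, $n\ge0$, fail to kill $v$. Since $M$ is restricted, the same holds for monomials of order at most $k$ in all non-negative modes. Once this right-hand part and the weight $d$ are fixed, there are finitely many choices for the negative modes, and there are none if $d\ll0$.

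(2) Give $L(n)$, $n>0$, the size $n$, and give $A(n)$, $n\ge0$, the size $n+1$. These elements span a subalgebra $\mathfrak p$ which is graded by size. Hence the monomials whose factors from $\mathfrak p$ have total size at least $N$ span a left ideal $I_N$ of $U$. The class of $1$ in $U/I_N$ is killed by $A(0)^N$ and by all elements of weight at most $-N$. Since $\ad A(0)$ is locally nilpotent, $U/I_N\in\mathcal C(\g)$. Applying a series to the class of $1$ reads off its coefficients at all monomials of size less than $N$. Together with (1), this gives both claims.

(3) If $u_j\to u$ and $w_j\to w$ are finite partial sums, then $u_jw_jv=u(wv)$ for large $j$. By (2), $u_jw_j$ converges to an element acting as the composition. The remaining statements pass from $U$ to the limit.
\end{proof}

In particular, $\Uh^0$ is commutative. If $u\in\Uh^1$ has symbol $\sum_jf_jL(-j)$, then $\ad u$ is a derivation of $\Uh^0$, and
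\begin{equation}\label{der}
[u,A(m)]=b_mf_m+\sum_jf_jB_{jm}.
\end{equation}

We call a weight-preserving Lie homomorphism $\theta:\g'\to\Uh^1(\g)$ \emph{triangular} if $\theta(1)=1$, $\theta(a(n))\in A(n)+\m^2$, and the symbol of $\theta(l(n))$ is $L(n)$ plus terms of positive depth.

\begin{proposition}\label{triangular}
A triangular homomorphism $\theta$ extends to an isomorphism $\hat\theta:\Uh(\g')\to\Uh(\g)$, whose inverse is triangular on $\g$. Pull-back by $\theta$ gives isomorphisms of categories $\mathcal R(\g)\to\mathcal R(\g')$ and $\mathcal C(\g)\to\mathcal C(\g')$.
\end{proposition}

\begin{proof}
Let $M\in\mathcal R(\g)$. By Lemma~\ref{complete}(1), $\theta^*M$ is restricted and $a(n)$ is locally nilpotent on it for $n>0$. So is $a(0)$, because $\theta(a(0))^j\in\m^j$ converges to zero. Thus $\theta^*M\in\mathcal R(\g')$. Clearly $\theta^*$ also maps $\mathcal C(\g)$ to $\mathcal C(\g')$.

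Let $u=\sum c_\mu\mu\in\Uh^k_d(\g')$. On a given vector of $\theta^*M$ only finitely many $\mu$ act non-trivially. So $\hat\theta(u)=\sum c_\mu\theta(\mu)$ converges in $\Uh^k_d(\g)$, and it acts on $M$ as $u$ acts on $\theta^*M$. By faithfulness, $\hat\theta$ is a homomorphism.

Identify $l,a$ with $L,A$. The symbol of $\theta(\mu)$ is $\mu$ plus terms of greater depth. So the map induced by $\hat\theta$ on $\Uh^k_d/\Uh^{k-1}_d$ has the form $1+\nu$, where $\nu$ increases depth. It has the inverse $\sum_i(-\nu)^i$. By induction on $k$, $\hat\theta$ is bijective, and $\theta'=\hat\theta^{-1}|_\g$ is triangular.

By construction $\theta'^*\theta^*M=M$. Hence $\hat\theta\hat\theta'$ acts as the identity, which gives $\hat\theta'=\hat\theta^{-1}$. It follows that $\theta^*\theta'^*$ is the identity functor as well.
\end{proof}

\section{Free field realization of arbitrary modules}\label{sec-free}

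In this section we construct a triangular homomorphism and deduce Theorem~\ref{main}. We first find a copy of $\mathfrak h$ in $\Uh(\g)$, and then a copy of $\s$ in its commutant. We write $u\sim w$ if every monomial of $u-w$ contains a factor $A(j)$ with $j\in G$.

For $n\in\Z$, consider the system
\begin{equation}\label{system}
b_mf_{nm}+B_{nm}+\sum_{j\in G}f_{nj}B_{jm}=0\qquad(m\in G)
\end{equation}
for unknowns $f_{nm}\in\Uh^0$. Since $b_m\ne0$ and $B_{jm}$ is a multiple of $A(m-j)$, the system expresses each coefficient of $f_{nm}$ through finitely many coefficients of smaller depth. So it has a unique solution, and $f_{nm}\in\m$ has weight $n-m$. Let $L^0(-n)\in\Uh^1_n$ be the series $L(-n)+\sum_{j\in G}f_{nj}L(-j)$, with each term written in PBW order. By \eqref{der},
\begin{equation}\label{L0}
[L^0(-n),A(m)]=b_n\delta_{n,m}\qquad(n\in\Z,\ m\in G).
\end{equation}

\begin{lemma}\label{heis}
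There are elements $\Lt(-n)\in\Uh^1_n$ and $\At(n)\in\Uh^0_{-n}$, $n\in\Z$, with the following properties.
\begin{enumerate}
\item $\At(n)\sim A(n)$, with equality for $n\in G$. Also $\Lt(-n)\sim L^0(-n)$ for $n\neq0$, and $\Lt(0)\sim L(0)$.
\item If $n\in G$ or $m\in G$, then $[\Lt(-n),\At(m)]=b_n\delta_{n,m}$ and $[\Lt(-n),\Lt(-m)]=0$.
\item $\Lt(0)=L(0)-\Sigma$, where $\Sigma=-\sum_{n\in G}\frac{n}{b_n}\,{:}A(n)\Lt(-n){:}$ and the factor of negative weight is placed on the right.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a classical projector (cf.\ \cite[Chapter 4]{D}). Let $x=A(n)$ with $n\in G$, and suppose that $D\in\Uh^1_n$ satisfies $[D,x]=1$. For $u\in\Uh^k_d$ commuting with $x$, put
$$\pi(u)=\sum_{i\ge0}\frac{(-x)^i}{i!}(\ad D)^iu.$$
Each $(\ad D)^iu$ lies in $\Uh^k$ and commutes with $x$. So $x^i$ may be written on either side of it, and every monomial of the $i$-th term contains $x^i$. The series therefore converges in $\Uh_d^k$, and every monomial of $\pi(u)-u$ contains $x$. The element $\pi(u)$ commutes with $x$. It commutes with $D$, since the series for $[D,\pi(u)]$ telescopes. If $w$ commutes with $x$ and $D$, then $[\pi(u),w]=\pi([u,w])$.

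Enumerate $G=\{n_1,n_2,\dots\}$ and put $A^0(m)=A(m)$ for $m\in Z$. At step $i$, let $\pi_i$ be the projector for $x=A(n_i)$ and $D_i=L^{i-1}(-n_i)/b_{n_i}$. Put $A^i(m)=\pi_iA^{i-1}(m)$, and
$$L^i(-n)=\begin{cases}L^{i-1}(-n),&n\in\{n_1,\dots,n_i\},\\ \pi_iL^{i-1}(-n),&\text{otherwise.}\end{cases}$$
By induction, the $L^i(-n)$ satisfy \eqref{L0}, and all $L^i(-n)$ and $A^i(m)$ commute with $D_1,\dots,D_i$. Indeed, the last property of $\pi_i$ applies to $w=D_j$ for $j<i$, and to $w=A(m)$ for $m\in G\setminus\{n_i\}$.

Step $i$ changes only monomials containing $A(n_i)$, so the sequences converge. Their limits $\Lt(-n)$ and $\At(m)$, together with $\At(n)=A(n)$ for $n\in G$, satisfy (2), and they satisfy (1) except possibly for $\Lt(0)$.

Every monomial of the $n$-th term of $\Sigma$ contains $A(n)$. So $\Sigma$ converges and $\Sigma\sim0$. For $n\in G$, the operators $\ad\Sigma$ and $\ad L(0)$ agree on $A(n)$ and on $\Lt(-n)$. We may therefore replace $\Lt(0)$ by $L(0)-\Sigma$.
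\end{proof}

The only monomial of order zero, depth one and weight $-n$ is $A(n)$. Hence $\At(n)\in A(n)+\m^2$. The symbol of $\Lt(n)$ is $L(n)$ plus terms of positive depth.

Let $\mathcal K^k$ be the commutant in $\Uh^k$ of the elements $A(n),\Lt(-n)$, $n\in G$. By Lemma~\ref{heis}(3), $\ad\Lt(0)$ acts on $\mathcal K^k$ as the weight grading.

\begin{lemma}\label{commutant}
\begin{enumerate}
\item The homogeneous elements of $\mathcal K^0$ are the homogeneous power series in $\At(n)$, $n\in Z$.
\item Every element of $\mathcal K^1$ is uniquely of the form $g+\sum_{n\in Z}g_n\Lt(-n)$ with $g,g_n\in\mathcal K^0$.
\item For $n,m\in Z$, the derivation $\ad\Lt(-n)$ preserves each $\m^j$, and $[\Lt(-n),\At(m)]\in B_{nm}+\m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u\in\mathcal K^0$ be homogeneous, and let $u_j$ be its component of least depth $j$. For $n\in G$, formula \eqref{der} shows that the component of depth $j-1$ of $[\Lt(-n),u]$ is $b_n\,\partial u_j/\partial A(n)$. So $u_j$ is a polynomial in the $A(m)$, $m\in Z$. Subtract the same polynomial in the $\At(m)$ and repeat.

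(2) Let $u\in\mathcal K^1$ be homogeneous. The coefficients of $L(-j)$, $j\in Z$, in the symbols of $\Lt(-n)$, $n\in Z$, form a matrix congruent to the identity modulo $\m$. It is invertible over $\Uh^0$. So there are unique $g_n\in\Uh^0$ for which the symbol of $g=u-\sum g_n\Lt(-n)$ has the form $\sum_{j\in G}f_jL(-j)$.

Now $g$ commutes with $A(m)$ for $m\in G$. By \eqref{der}, the $f_j$ solve the homogeneous version of \eqref{system}, so they vanish and $g\in\Uh^0$. Applying $\ad\Lt(-j)$, $j\in G$, and using uniqueness, we get $g,g_n\in\mathcal K^0$.

(3) The derivation kills $A(m)$ for $m\in G$. For $m\in Z$ we have $b_m=0$, so by \eqref{der} it maps $A(m)$ into $B_{nm}+\m^2$. Both claims follow.
\end{proof}

\begin{theorem}\label{split}
There is a triangular homomorphism $\theta:\g'\to\Uh(\g)$ with $\theta(a(n))=A(n)$ and $\theta(l(-n))=\Lt(-n)$ for $n\in G$. Consequently
$$\Uh(\g)\cong\Uh(\mathfrak h\oplus\s),\qquad \mathcal R(\g)\cong\mathcal R(\mathfrak h\oplus\s),\qquad \mathcal C(\g)\cong\mathcal C(\mathfrak h\oplus\s).$$
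For $\g=\HVir$ we may take $\theta(a(n))=\At(n)$ and $\theta(l(n))=\Lt(n)$ for all $n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{heis} and Proposition~\ref{triangular}, it remains to define $\theta:\s\to\mathcal K^1$. If $Z=\{0\}$, take the commuting elements $\Lt(0)$ and $\At(0)$.

Let $\g=\HVir$ and $Z=\{0,p\}$. The element $A(0)$ is central, so $\At(0)=A(0)$. The brackets with $\Lt(0)$ are given by the weights. The bracket $[\Lt(-p),\At(p)]$ lies in $\mathcal K^0$ and has weight zero, so it is a power series in $A(0)$. On the other hand,
$$[\Lt(-p),\At(p)]\sim[L^0(-p),A(p)]=-pA(0)-p\sum_{j\in G}f_{pj}A(p-j)\sim-pA(0),$$
because $p-j\in G$ for $j\in G$. Hence the bracket equals $-pA(0)$, as required.

Let $\g=W(2,2)$ and $Z=\{0,\pm p\}$. Put
$$\n_j=\mathcal K^0\cap\m^j,\qquad \mathfrak r_j=\n_j+\sum_{n\in Z}\n_j\Lt(n).$$
By Lemma~\ref{commutant}, these are graded ideals of finite codimension in the Lie algebra $\mathcal K^1$. They satisfy $[\mathfrak r_i,\mathfrak r_j]\subset\mathfrak r_{i+j}$ and $[\mathfrak r_i,\n_j]\subset\n_{i+j}$.

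The quotient $\mathcal K^1/\mathfrak r_1$ has the basis $1,\Lt(0),\Lt(\pm p)$. By weight, the bracket $[\Lt(p),\Lt(-p)]$ in it is a combination of $\Lt(0)$ and $1$. By Lemma~\ref{commutant}(3), $\Lt(n)$ acts on $\n_1/\n_2$ as $l(n)$ acts on the span of the $a(m)$, $m\in Z$, that is, by the adjoint representation of $\mathfrak{sl}_2$. Therefore
$$[\Lt(p),\Lt(-p)]\in2p(\Lt(0)-h_0)+\mathfrak r_1$$
for some constant $h_0$. Thus $l(\pm p)\mapsto\Lt(\pm p)$, $l(0)\mapsto\Lt(0)-h_0$ defines a homomorphism $\mathfrak{sl}_2\to\mathcal K^1/\mathfrak r_1$.

Suppose that it has been lifted to a graded homomorphism into $\mathcal K^1/\mathfrak r_j$. The obstruction to the next lift is a weight-preserving $2$-cocycle of $\mathfrak{sl}_2$ with values in the finite-dimensional module $\mathfrak r_j/\mathfrak r_{j+1}$. By Whitehead's lemma it is the coboundary of a cochain, which we may take weight-preserving. The successive corrections converge, and we obtain $\theta$ on $\mathfrak{sl}_2$.

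Now each $\n_1/\n_j$ is a finite-dimensional graded $\mathfrak{sl}_2$-module. By complete reducibility we can choose compatible graded equivariant sections of the maps $\n_1/\n_j\to\n_1/\n_2$. Their limit defines $\theta(a(n))\in\At(n)+\n_2$ for $n\in Z$. These elements commute, since they lie in $\Uh^0$. So $\theta$ is a triangular homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Regard $M\in\mathcal C(\g)$ as a module for $\mathfrak h\oplus\s$, and let $\Omega(M)$ be the common kernel of the positive modes of $\mathfrak h$. Each vector of $M$ is killed by all but finitely many monomials in these modes. The algebraic Stone--von Neumann theorem (cf.\ \cite[\S1.7]{FLM}) gives $M\cong\mathcal F\otimes\Omega(M)$. Conversely, $\mathcal F\otimes N\in\mathcal C(\g')$ for every $N\in\mathcal C(\s)$. This proves (1).

A vector is singular if and only if it is killed by all elements of $\Uh$ of negative weight. This condition is the same for $\g$ and for $\g'$, which proves (2).

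Let $v$ be singular with $A(0)v=0$. Then $v$ is killed by every element of $\m$ of weight at most zero, and in particular by $\theta(a(0))$. The converse holds by symmetry. We claim that $L(0)v=(l(0)+h_0)v$ for such $v$, where $h_0=0$ in the first two cases of the preceding proof.

Since $\Sigma v=0$, only the last case needs an argument. There $\theta(l(0))-\Lt(0)+h_0$ has the form $g+\sum g_n\Lt(-n)$, with $g,g_n\in\n_1$ of weights $0$ and $-n$. For $n<0$ we have $\Lt(-n)v=0$. For $n\geq0$ both $g_n$ and $[g_n,\Lt(-n)]\in\n_1$ kill $v$. As $gv=0$, the claim follows. Assertion (3) is now a consequence of the universal property of Verma modules.
\end{proof}

\begin{remark}
The free field realizations in \cite{AR1, AR3} produce particular families of modules. By Theorem~\ref{main}, every object of $\mathcal C(\g)$ is realized on a space $\mathcal F\otimes N$. The statement about $\mathcal R(\g)$ in Theorem~\ref{split} also covers modules of Whittaker type, on which the $L(n)$, $n>0$, are not locally nilpotent.
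\end{remark}

\section{Singular vectors and blocks for the Heisenberg--Virasoro algebra}\label{sec-H}

In this section we make Theorem~\ref{main} explicit for $\g=\HVir$. If $p\notin\Z\setminus\{0\}$, then $\Omega(M)$ is the space of all singular vectors of $M$, and $M$ is determined by the action of $L(0)$ and $I(0)$ on this space. From now on let $p\in\Z\setminus\{0\}$. Put
$$(x,y)=(l(-p),a(p))\ \text{ if }p>0,\qquad(x,y)=(a(p),l(-p))\ \text{ if }p<0.$$
Then $a(0)$ is central, and
$$[l(0),x]=|p|x,\qquad[l(0),y]=-|p|y,\qquad[y,x]=|p|a(0).$$
The category $\mathcal C(\s)$ consists of the modules on which $y$ and $a(0)$ are locally nilpotent. For $M\in\mathcal C(\HVir)$, set
$$M^+=\bigcap_{n>0,\ n\neq p}\ker A(n),\qquad M'=\sum_{n<0,\ n\ne p}A(n)M.$$

\begin{theorem}\label{explicit}
The projection $\Omega(M)\to(M^++M')/M'$ is bijective. It identifies $l(0)$, $a(0)$, $a(p)$, $l(-p)$ with the operators induced by $L(0)$, $A(0)$, $A(p)$ and
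$$X=\sum_{k\ge1}{:}L(-kp)A(p)^{k-1}{:}\ \prod_{j=1}^{k-1}\big(jp-A(0)\big)^{-1},$$
where the colons denote PBW order. In particular, the space of singular vectors of $M$ projects isomorphically onto the kernel of $A(p)$ if $p>0$, and onto the kernel of $X$ if $p<0$.
\end{theorem}

\begin{proof}
In $M=\mathcal F\otimes\Omega(M)$ we have $M^+=\C[a(n):n\in G,\,n<0]\otimes\Omega(M)$. The subspace $M'$ is the tensor product of $\Omega(M)$ with the ideal of $\mathcal F$ generated by these variables. This gives the first claim.

A monomial containing some $A(j)$, $j\in G$, maps $M^+$ into $M'$. So by Lemma~\ref{heis}(1) it is enough to show that $L^0(-p)\sim X$. Set $A(j)=0$ for $j\in G$ in \eqref{system} with $n=p$. For weight reasons, $f_{pm}$ then vanishes unless $m=kp$ with $k\ge2$. Writing $f_k=f_{p,kp}$ and $f_1=1$, the system becomes
$$\big((k-1)p-A(0)\big)f_k=A(p)f_{k-1}.$$
This is the formula for $X$. The last claim follows from Theorem~\ref{main}(2).
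\end{proof}

\begin{example}
For $M=V^{\HVir}[h,p]$ we get $\Omega(M)=\C[x]v$, with $y=a(0)=0$. So the singular vectors are spanned by the $x^kv$, the submodules form a chain, and $L^{\HVir}[h,p]\cong\mathcal F$. For $n\geq1$, the commutation relations give $L(n)S_k(J)v=(k+p)S_{k-n}(J)v$. Hence for $p<0$ the vector $xv$ is a multiple of $S_{-p}(J)v$, which is the main theorem of \cite{AR1}. For $p>0$ it is a multiple of the vector \eqref{Lambda}.
\end{example}

\begin{corollary}
Let $p\in\Z\setminus\{0\}$.
\begin{enumerate}
\item Up to equivalence, $\mathcal C(\HVir)$ does not depend on $p$, $c_L$ or $c_{L,I}$.
\item In $\mathcal C(\HVir)$, the space $\operatorname{Ext}^1(L^{\HVir}[h,p],L^{\HVir}[h',p])$ has dimension one if $h'-h\in\{0,\pm p\}$, and it is zero otherwise.
\item The subcategory on which $L(0)$ and $I(0)$ are semisimple is a product of blocks indexed by $\C/p\Z$. Each block is equivalent to the category of $\Z$-graded $\C[x,y]$-modules with $\deg x=1$, $\deg y=-1$ and $y$ locally nilpotent.
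\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (1) follows by rescaling $l(0)$ and $a(0)$.

For (2), consider an extension of one-dimensional $\s$-modules. The elements $x$ and $y$ act by strictly triangular matrices, so $a(0)=0$. A non-split extension is given by a Jordan block of $l(0)$ if $h'=h$, or by a non-zero action of exactly one of $x,y$ if $h'-h=\pm p$. There are no others.

For (3), note that $L(0)=\Sigma+l(0)$, where $\Sigma$ is the degree operator of $\mathcal F$. So the conditions mean that $l(0)$ is semisimple and $a(0)=0$. Then $x$ and $y$ commute, and they shift the eigenvalues of $l(0)$ by $\pm|p|$.
\end{proof}

\section{Fusion rules for all irreducible highest weight modules}\label{sec-fusion}

Here we apply Theorem~\ref{known} to intertwining operators for the vertex algebra $L^{\HVir}[0,1]$. Let $L_i=L^{\HVir}[h_i,p_i]$ and $V_i=V^{\HVir}[h_i,p_i]$ for $i=1,2,3$, with arbitrary $h_i,p_i\in\C$. Let $\mathcal N$ be the dimension of the space of intertwining operators of type $\binom{L_3^*}{L_1\ L_2}$. It is symmetric in the three modules \cite{FHL}. Recall from \cite{AR1} that the contragredient module is $L_3^*\cong L^{\HVir}[h_3,-p_3]$.

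\begin{theorem}\label{fusion}
We have $\mathcal N\le1$. Moreover, $\mathcal N=1$ if and only if $p_1+p_2+p_3=1$ and, after a permutation of the indices, one of the following holds:
\begin{enumerate}
\item no $p_i$ is a non-zero integer;
\item $p_1\in\Z_{>0}$, $\ p_2\notin\Z_{\le0}$, and $\displaystyle\ \kappa+\sum_{i=1}^3\frac{h_i-\kappa}{p_i}=0$;
\item $(p_1,p_2,p_3)=(1,0,0)$ and $h_2=h_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the theorem of Frenkel--Zhu and Li \cite{FZ, Li}. For a highest weight module $M$, it says that $\mathcal Y\mapsto f$, $f(w)=\langle\mathcal Y(w,1)v_2,v_3\rangle$, identifies the intertwining operators of type $\binom{V_3^*}{M\ V_2}$ with the functionals on $M$ satisfying the Ward identities. In our case these are
\begin{gather*}
f(J(0)w)=-(p_2+p_3)f(w),\qquad f(J(-n)w)=(-1)^{n-1}(p_2-1)f(w),\\
f\big((L(-n)-(-1)^nL(0))w\big)=(-1)^n(nh_2-h_3)f(w)\qquad(n\geq1).
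\end{gather*}
Take $M=V_1$. The first identity forces $p_1+p_2+p_3=1$, which we now assume. The elements $J(-n)$ and $L(-n)-(-1)^nL(0)$, $n\geq1$, span a subalgebra complementary to the non-negative part of $\HVir$, and the right-hand sides define a character of it. So there is a unique solution with $f(v_1)=1$.

The corresponding operator factors through $L_1$ if and only if $f$ kills the singular vector of Theorem~\ref{known}. By symmetry, $\mathcal N=1$ exactly when this condition holds in each of the three positions. The condition is empty if $p_1\notin\Z\setminus\{0\}$.

The identities give $f(S_k(\pm J)w)=\binom{\pm(p_2-1)}{k}f(w)$. So for $p_1\in\Z_{<0}$ the condition is $\binom{p_2-1}{-p_1}=0$. This holds if and only if $p_2,p_3\in\Z_{>0}$.

Let $p_1\in\Z_{>0}$. Put $t_i=h_i+\kappa(p_i-1)$ for $i=1,2$, and $t_3=h_3-\kappa(p_3+1)$. The value of $f$ on $(L(-n)-\kappa(n-1)J(-n))v_1$ is $t_1$ for $n=0$, and $(-1)^n(t_1+nt_2-t_3)$ for $n\ge1$. Thus $f(\Lambda)$ is the coefficient of $z^{p_1}$ in
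$$(1+z)^{1-p_2}\Big(\frac{t_1}{1+z}-\frac{t_2z}{(1+z)^2}+\frac{t_3z}{1+z}\Big),$$
that is,
$$f(\Lambda)=t_1\binom{-p_2}{p_1}-t_2\binom{-p_2-1}{p_1-1}+t_3\binom{-p_2}{p_1-1}.$$
For $(p_1,p_2,p_3)=(1,0,0)$ this equals $h_3-h_2$. For $p_2\notin\Z_{\le0}$ we have $p_3\neq0$, and
$$f(\Lambda)=p_3\binom{-p_2}{p_1-1}\Big(\kappa+\sum_i\frac{h_i-\kappa}{p_i}\Big),$$
where the binomial coefficient is non-zero.

It remains to combine the conditions. If some $p_i$ is a negative integer, the other two must be positive integers, and both give the equation in (2). If no $p_i$ is a negative integer and $p_1\in\Z_{>0}$, then either $p_2,p_3\notin\Z$, which gives (2), or $(p_1,p_2,p_3)=(1,0,0)$, which gives (3). The remaining possibility is (1).
\end{proof}

\begin{remark}
The fusion rules of \cite[Section 6]{AR1} correspond to case (2) with $p_2\in\Z_{>0}$, and its permutations.
\end{remark}

\section{Subsingular vectors for the $W(2,2)$-algebra}\label{sec-W}

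In this section $\g=W(2,2)$ and $p\in\Z_{>0}$, and we prove Theorem~\ref{subsing}. The operator $\T$ is a quantization of a vector field preserving Hill's equation. The link between this equation and Virasoro singular vectors is classical (cf.\ \cite{BDIZ}).

Let $P=\C[A(-1),A(-2),\dots]$ and
$$q(z)=\frac{1-p^2}{4z^2}+\sum_{n\ge1}A(-n)z^{n-2}.$$
For $n\ge0$, let $\partial_n$ be the derivation of $P$ obtained from $\ad L(n)$ by setting $A(m)=0$ for $m\ge0$. With $\zeta=z^{n+1}$, the commutation relations read
\begin{equation}\label{dq}
\partial_nq=\zeta q'+2\zeta'q+\tfrac12\zeta'''.
\end{equation}
For $\varphi=z^{(1-p)/2}\sum_k\varphi_kz^k$, the $k$-th coefficient of $\varphi''+q\varphi$ is
\begin{equation}\label{rec}
k(k-p)\varphi_k+\sum_{j\geq1}A(-j)\varphi_{k-j}.
\end{equation}
So $\psi=z^{(1-p)/2}\sum\psi_kz^k$ satisfies $\psi''+q\psi=\uu\,z^{(p-3)/2}$. There is also a unique solution $\chi=z^{(1+p)/2}(1+\cdots)$ of $\chi''+q\chi=0$. Put
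$$\xi=\psi^2=\sum_{m\ge-p}\xi_mz^{m+1},\qquad\eta=\psi\chi=\sum_{m\ge0}\eta_mz^{m+1}.$$
Below, $\equiv$ denotes congruence modulo $\uu$. Being products of two solutions of Hill's equation modulo $\uu$, the series $\rho=\xi$ and $\rho=\eta$ satisfy
\begin{equation}\label{sym}
\rho q'+2\rho'q+\tfrac12\rho'''\equiv0.
\end{equation}

\begin{lemma}\label{hill}
For $n\ge1$ we have $\partial_n\uu=0$. There are $\alpha_n\in P$, with $\alpha_n=0$ for $n>p$, such that
\begin{equation}\label{dxi}
\partial_n\xi_m\equiv(m-2n)\xi_{m-n}+2\alpha_n\eta_m\qquad\text{and}\qquad\sum_{n\ge1}\eta_n\alpha_n\equiv0.
\end{equation}
\end{lemma}

\begin{proof}
Put $g=\uu z^{(p-3)/2}$ and $\varphi=\partial_n\psi-\zeta\psi'+\frac12\zeta'\psi$. Applying $\partial_n$ to $\psi''+q\psi=g$ and using \eqref{dq}, we get
$$\varphi''+q\varphi=\partial_ng-\zeta g'-\tfrac32\zeta'g.$$
The $k$-th coefficient of the right-hand side is $0$ for $k<p$, is $\partial_n\uu$ for $k=p$, and is a multiple of $\uu$ for $k>p$. Since $\varphi_0=0$, formula \eqref{rec} gives successively $\varphi_k=0$ for $k<p$, then $\partial_n\uu=0$, and then $\varphi\equiv\alpha_n\chi$ with $\alpha_n=\varphi_p$. The polynomial $\alpha_n$ has weight $p-n$. It follows that $\partial_n\xi\equiv\zeta\xi'-\zeta'\xi+2\alpha_n\eta$, which is the first congruence.

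By \eqref{dq} and \eqref{sym}, the derivation $\sum_{n\ge0}\eta_n\partial_n$ vanishes modulo $\uu$. Apply it to $\psi$, using $\partial_0\psi=z\psi'-\frac12\psi+\frac p2\psi$. We obtain
$$0\equiv\eta\psi'-\tfrac12\eta'\psi+\tfrac p2\psi+\Big(\sum_{n\geq1}\eta_n\alpha_n\Big)\chi.$$
The Wronskian $\psi\chi'-\psi'\chi$ is congruent to $p$, so the first three terms cancel.
\end{proof}

For a restricted module $M$, put
$$M_0=\{w\in M:\ \uu w=0,\ A(n)w=0\text{ for all }n\ge0\}.$$
By Lemma~\ref{hill}, $M_0$ is stable under all $A(k)$ and under $L(n)$, $n\ge0$. On $M_0$ we have $[L(n),f]=\partial_nf$ for $f\in P$ and $n\geq0$. Let $\HH=\sum_{m\ge0}\eta_mL(m)-h_{p,1}$.

\begin{proposition}\label{sl2}
The operator $\T$ preserves $M_0$ and commutes with $P$ on it. On $M_0$,
$$[L(n),\T]=2\alpha_n\HH\quad(n\ge1),\qquad[\HH,\T]=p\T.$$
\end{proposition}

\begin{proof}
We can write
$$\T=\T_0+(p-1)\xi_0-\frac{c_L-26}{6}\Res\xi q,\qquad \T_0=\sum_{m<0}L(m)\xi_m+\sum_{m\ge0}\xi_mL(m).$$
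For $w\in M_0$, the vector $[\T,A(k)]w=\sum_m\xi_m[L(m),A(k)]w$ is a coefficient of $(\xi q'+2\xi'q+\frac12\xi''')w$. It vanishes by \eqref{sym}. This proves the first statement.

Let $n\geq1$, and compute $[L(n),\T_0]$ on $M_0$. The bracket with $L(m)$ produces the product of $(n-m)\xi_m$ and $L(n+m)$. By \eqref{dxi}, the bracket with $\xi_{m+n}$ produces the same product with the opposite sign. These two terms cancel unless $-n\le m<0$, when their factors stand in opposite orders. With $j=n+m$, we are left with
$$[L(n),\T_0]=\frac{c_L}{12}(n^3-n)\xi_{-n}+\sum_{j=0}^{n-1}(2n-j)\,\partial_j\xi_{j-n}+2\alpha_n\sum_{m\ge0}\eta_mL(m).$$
Here $\partial_j\xi_{j-n}\equiv(p\delta_{j,0}-n-j)\xi_{-n}$, and
$$\sum_{j=0}^{n-1}(2n-j)(n+j)=\frac{26}{12}(n^3-n)+2n.$$
Therefore
$$[L(n),\T_0]=\Big(\frac{c_L-26}{12}(n^3-n)+2n(p-1)\Big)\xi_{-n}+2\alpha_n\sum_{m\ge0}\eta_mL(m).$$
By \eqref{dq} and \eqref{dxi}, and since $\Res(\zeta\xi q)'=0$,
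$$\partial_n\xi_0\equiv-2n\xi_{-n}+2\alpha_n,\qquad\partial_n\Res\xi q\equiv\frac{n^3-n}{2}\xi_{-n}+2\alpha_n\frac{1-p^2}{4}.$$
In $[L(n),\T]$ the multiples of $\xi_{-n}$ cancel, and what remains is $2\alpha_n\HH$. Finally,
$$[\HH,\T]=\sum_{m\ge0}\eta_m[L(m),\T]=p\T+2\Big(\sum_{m\ge1}\eta_m\alpha_m\Big)\HH=p\T.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subsing}]
Write $V=V^W[h,p]$. By Lemma~\ref{hill}, $\uu v$ is singular. In $M=\overline V$ we have $v\in M_0$ and $\HH v=(h-h_{p,1})v$. By Proposition~\ref{sl2}, $\T^rv\in M_0$, and for $n\ge1$
$$L(n)\T^rv=2\alpha_n\sum_{j=0}^{r-1}(h-h_{p,1}+jp)\,\T^{r-1}v=2r(h-h_{p,r})\,\alpha_n\T^{r-1}v.$$
So $\T^rv$ is singular in $\overline V$ when $h=h_{p,r}$.

To see that it is non-zero, consider $V'=\sum_{n\ge1}A(-n)V$. This subspace is stable under all negative modes, so it contains the submodule generated by $\uu v$. We have $\T w\in L(-p)w+V'$ for all $w\in V$. Hence $\T^rv\in L(-p)^rv+V'$, and $L(-p)^rv\notin V'$.

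Now apply Theorem~\ref{main}. We have $\Omega(V)=\C[l(-p),a(-p)]v$. The only vectors of level $p$ in it which are killed by $a(0)$ are the multiples of $a(-p)v$. So $\uu v$ is such a multiple. Thus $\Omega(\overline V)=\C[l(-p)]v$ is a Verma module for $\mathfrak{sl}_2$, on which the $a(n)$, $n\in Z$, act as zero. In it
$$l(p)l(-p)^rv=2pr\Big(h-h_0+\frac{(r-1)p}{2}\Big)l(-p)^{r-1}v.$$
So $\overline V$ has a singular vector of level $p$ only when $h=h_0$. We have just found one for $h=h_{p,1}$, hence $h_0=h_{p,1}$. The reducibility criterion and the uniqueness now follow from the same formula.
\end{proof}

The vector $\uu^kv$ generates a copy of $V^W[h+kp,p]$, and $h_{p,r}+kp=h_{p,r-2k}$. So the composition factors of $V^W[h_{p,r},p]$ are generated by the vectors $\uu^kv$ for $k\geq0$, and $\T^{\,r-2k}\uu^kv$ for $0\le2k<r$.

\begin{example}
For $p=1$ we have $\uu=A(-1)$, and on $M_0$
$$\T=L(-1)-A(-2)L(1)-\tfrac13A(-3)L(2)+\cdots.$$
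For $r=2$ and $r=3$ this gives the vectors
$$\Big(L(-1)^2+\frac{6}{c_W}W(-2)\Big)v,\qquad\Big(L(-1)^3+\frac{24}{c_W}W(-2)L(-1)+\frac{12}{c_W}W(-3)\Big)v.$$
For $p=2$ we have $\uu=A(-2)+A(-1)^2$, and for $r=1$ we get in $\overline V$
$$\T v=\Big(L(-2)+\frac{12}{c_W}W(-1)L(-1)-\frac{6(c_L-26)}{c_W^2}W(-1)^2\Big)v.$$
\end{example}

\begin{corollary}\label{takiff}
For every $p\in\Z_{>0}$, the category of finite length $W(2,2)$-modules with composition factors $L^W[h_{p,r},p]$, $r\in\Z_{>0}$, is equivalent to the category of all finite-dimensional modules for $\mathfrak{sl}_2\otimes\C[t]/(t^2)$.
\end{corollary}

\begin{proof}
On a module of the first category, $A(0)$ is locally nilpotent and the generalized eigenvalues of $L(0)$ are bounded below, so it lies in $\mathcal C(\g)$. The radical of $\s$ acts nilpotently on every finite-dimensional module. So such modules lie in $\mathcal C(\s)$, and the simple ones are the simple $\mathfrak{sl}_2$-modules. By Theorems~\ref{main} and~\ref{subsing}, the one of dimension $r$ is $\Omega(L^W[h_{p,r},p])$.
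\end{proof}

\begin{remark}
For $p=1$, Corollary~\ref{takiff} describes the abelian category whose tensor structure is studied in \cite{APRY}. This category contains reducible highest weight modules, contrary to a statement in \cite[Section 3]{APRY}. An example corresponds to $\mathfrak{sl}_2\oplus\C$, where the radical of $\s$ maps $\mathfrak{sl}_2$ to $\C$ by the Killing form. More generally, Theorem~\ref{main} makes the results of \cite{MS} on category $\mathcal O$ for the Takiff algebra available for $W(2,2)$.
\end{remark}

\end{document}
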